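# A short proof that Dehn surgery functions are never injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayden, Piccirillo and Wakelin proved that for every rational number $p/q$ there are distinct knots with the same $p/q$-surgery. We give a short proof that needs no diagrams. For $p\neq0$ it produces arbitrarily many such knots, distinguished by the degrees of their Alexander polynomials.

## 1. Introduction

Write $S^3_K(p/q)$ for $p/q$-surgery on a knot $K\subset S^3$. All 3-manifolds are oriented, and $\cong$ denotes orientation-preserving homeomorphism. Gordon [Go, §15] conjectured the following theorem in 1978.

**Theorem 1** (Hayden–Piccirillo–Wakelin [HPW]). *For every $p/q\in\mathbb Q$ there are distinct knots $K,K'$ with $S^3_K(p/q)\cong S^3_{K'}(p/q)$.*

**Previous results.** Work of Lickorish, Akbulut, Brakes and Kawauchi covered the slopes with $p\equiv\pm1 \pmod q$; see [HPW, §1] for the history. Livingston [Li] found arbitrarily many knots with a common $1/q$-surgery. Infinitely many knots with a common surgery were found by Osoinach [Os] for slope $0$, and by Abe, Jong, Luecke and Osoinach [AJLO] for every integer slope.

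To my knowledge, [HPW] contains the only previous proof for all slopes. It builds a three-component link from iterated cables and Whitehead doubles, and identifies two knots by following curves through the surgeries in pictures. It then compares their HOMFLYPT polynomials using skein trees and Ito's positivity theorem for positive braids. For $|p|\le1$ it relies on the earlier work.

**What is new.** We replace that argument by one lemma, whose only calculation is to count the letters of a commutator with weights. For non-zero slopes the lemma gives a stronger result, which appears to be new when $p\not\equiv\pm1\pmod q$.

**Theorem 2.** *For every rational $p/q\ne0$ and every $n\geq2$, there are knots $K_1,\dots,K_n$ with pairwise distinct Alexander polynomials such that*
$$S^3_{K_1}(p/q)\cong\dots\cong S^3_{K_n}(p/q).$$

The remaining slope $0$ is classical. We also deduce it from the lemma, in Section 4, so that our proof of Theorem 1 assumes no previously known case.

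**The idea.** In the lens space given by $p/q$-surgery on the unknot, take $n$ parallel copies of the surgery solid torus. The complement of each copy is an unknot exterior. We perform a single surgery away from all the copies, after which each complement is still the exterior of a knot in $S^3$. These knots share their $p/q$-surgery by construction. Their Alexander polynomials differ because a fixed curve can wind a different number of times around each of the $n$ unknots.

Starting from copies of the dual of the unknot, and then breaking the symmetry, is an idea from [HPW]. Brunnian links were used for this problem in [Li]. Reading the Alexander polynomial from a surgery description is the method of Levine and Rolfsen [Ro, §7.C].

**Tools.** Besides basic knot theory, we use two classical facts. The second is needed only for slope $0$.

* **Slam dunk** [GS, §5.3]. Let $e\cup c$ be a link in a 3-manifold, where $e$ bounds a disc $E$ meeting $c$ transversely in one point. Give $e$ the framing induced by $E$, and give $c$ any integral framing. Then the two surgeries cancel: the result is homeomorphic to the original manifold, by a homeomorphism that is the identity outside a neighbourhood of $c\cup E$.
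* **Schubert's theorem** [Sb; Sc, Theorem 1]. Bridge number satisfies $b(B\#J)=b(B)+b(J)-1$. If $K$ is a satellite of a non-trivial knot $J$ and its pattern has wrapping number $k$, then $b(K)\ge k\,b(J)$.

We write $N(\alpha)$ for the Dehn filling of $N$ along a curve $\alpha$ in one of its boundary tori. We put $I=[0,1]$, and $\doteq$ means equality up to a factor $\pm t^k$.

## 2. The lemma

**Lemma.** *Let $N$ be a compact connected 3-manifold whose boundary consists of tori $T_1,\dots,T_n$. Let $\mu_j\subset T_j$ be oriented essential simple closed curves, and let $\gamma\in H_1(N)$. There is a manifold $N'$, obtained by surgery on a link in the interior of $N$, such that the following hold for every $i$.*

*(a) $N'(\mu_i)\cong N(\mu_i)$, by a homeomorphism that is the identity on the boundary.*

*(b) Suppose that some fillings of the tori $T_j$, $j\ne i$, turn $N$ into the exterior $X$ of an unknot in $S^3$, with meridian $\mu_i$ and longitude $\lambda$. Let $\varphi\colon H_1(X)\to\mathbb Z$ be the isomorphism with $\varphi(\mu_i)=1$. Then the same fillings turn $N'$ into the exterior $X'$ of a knot $K\subset S^3$, with meridian $\mu_i$ and longitude $\lambda$, and*
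$$\Delta_K(t)\doteq f(t)f(t^{-1}),\qquad\text{where}\quad f(t)=1+t^{\varphi(\gamma)}\prod_{j=1}^n\bigl(1-t^{\varphi(\mu_j)}\bigr).$$

*Proof.* **The link.** Choose $n+2$ disjoint annuli in $N$. For $j\le n$, the $j$th annulus runs from $\mu_j$ a short way into $N$. The last two lie in the interior of $N$, and their cores represent $\gamma$ and $0$ in $H_1(N)$, in that order. Join the annuli to a small disc by disjoint bands. This gives an embedded planar surface $P\subset N$ with $P\cap\partial N=\mu_1\cup\dots\cup\mu_n$.

Pick a base point $*\in\partial P$ on the small disc. Let $x_1,\dots,x_n,y,z$ be the loops that go out along a band, once around an annulus, and back. Orient them so that their classes in $H_1(N)$ are $\mu_1,\dots,\mu_n,\gamma,0$. Let $\varepsilon$ be a spanning arc of the last annulus, away from its band. The loop $z$ crosses $\varepsilon$ once, and the other loops miss it.

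Thicken $P$ to $P\times I\subset N$, meeting $\partial N$ in the annuli $\mu_j\times I$. Enlarge the rectangle $\varepsilon\times I$ slightly to a disc $E$ with
$$E\cap(P\times I)=\varepsilon\times I\subset\operatorname{int}E.$$
The first component of our link is $e=\partial E$. It is disjoint from $P\times I$.

Given a based loop $u\colon I\to P$, push it into the interior of $P$ except at its endpoints, and close up its graph:
$$c_u=\{(u(\tau),\tau):\tau\in I\}\ \cup\ (\{*\}\times I).$$
This is a knot in $P\times I$, homotopic to $u$. Since graphs are always embedded, *homotopic loops give isotopic knots*. Define words
$$w_0=z,\qquad w_j=w_{j-1}\,x_j\,w_{j-1}^{-1}\,x_j^{-1}\quad(1\le j\le n),\qquad w=z\,y\,w_n\,y^{-1}.$$
The second component of our link is $c=c_w$. Both $e$ and $c$ are null-homologous in $N$.

Let $N'$ be the result of surgery on $e\cup c$, where $e$ is framed by $E$ and $c$ has any fixed integral framing.

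**Proof of (a).** In $N(\mu_i)$, cap off the boundary component $\mu_i$ of $P$ with a meridian disc of the filling torus, obtaining a surface $P_i$. The thickening $P\times I$ extends to a thickening $P_i\times I$, still disjoint from $e$.

In $\pi_1(P_i)$ we have $x_i=1$. Hence $w_i=\dots=w_n=1$, and so $w=z$. Therefore $c$ is isotopic to $c_z$ in the complement of $e$. The knot $c_z$ meets $E$ transversely in one point, so the two surgeries cancel by a slam dunk.

**Proof of (b).** By (a), $X'(\mu_i)\cong X(\mu_i)=S^3$. Thus $X'$ is the exterior of a knot $K\subset S^3$ with meridian $\mu_i$. The curves $e$ and $c$ are null-homologous in $X$, so they have linking number zero with the unknot. Hence $\lambda$ is null-homologous in $X\setminus(e\cup c)$, and therefore in $X'$. So $\lambda$ is the longitude of $K$.

The infinite cyclic cover of the solid torus $X$ is $D^2\times\mathbb R$; let $t$ be its deck transformation corresponding to $\mu_i$. Choose lifts $\tilde E$ of $E$ and $\tilde c$ of $c$, and put $\tilde e=\partial\tilde E$. Surgery on all the closed curves $t^k\tilde e$ and $t^k\tilde c$ gives the infinite cyclic cover of $X'$.

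The first homology of this cover, as a $\mathbb Z[t^{\pm1}]$-module, is generated by the meridians of $\tilde e$ and $\tilde c$. There are two defining relations, given by the two framing curves, and their coefficients are linking numbers in $D^2\times\mathbb R$. The discs $t^k\tilde E$ are disjoint, so the framing curve of $\tilde e$ has linking number zero with every $t^k\tilde e$. The presentation matrix therefore has the form
$$\begin{pmatrix}0&F(t^{-1})\\ F(t)&G(t)\end{pmatrix},\qquad F(t)=\sum_k \operatorname{lk}(\tilde c,t^k\tilde e)\,t^k=\sum_k(\tilde c\cdot t^k\tilde E)\,t^k .$$
Whatever $G$ is, taking the determinant gives $\Delta_K(t)\doteq F(t)F(t^{-1})$.

It remains to compute $F$. The knot $c$ crosses $E$ once for each letter $z^{\pm1}$ of $w$. Since $\varphi(z)=0$, for suitable lifts and orientations this crossing contributes $\pm t^{\varphi(u)}$ to $F$, where $u$ is the part of $w$ preceding the letter.

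For any word $v$, let $F_v$ be the corresponding sum over the letters $z^{\pm1}$ of $v$. We have $\varphi(w_j)=0$ for all $j$, so $F_{w_j^{-1}}=-F_{w_j}$. The definitions of the words then give
$$F_{w_0}=1,\qquad F_{w_j}=\bigl(1-t^{\varphi(\mu_j)}\bigr)F_{w_{j-1}},\qquad F_w=1+t^{\varphi(\gamma)}F_{w_n}.$$
Hence $F=F_w=f$. ∎

## 3. Non-zero slopes: proof of Theorem 2

Let $p\neq0$ and $q\ge1$ be coprime. Choose integers $r,s$ with
$$qr-ps=1\qquad\text{and}\qquad m:=qr\ge2.$$
This is possible because we may add any multiple of $(p,q)$ to $(r,s)$, and $p\ne0$.

Let $X_0$ be the exterior of the unknot, with standard meridian $\mu$ and longitude $\lambda$. Write its $p/q$-filling as $L=X_0\cup(D\times S^1)$, where $D$ is a disc and, on the boundary torus,
$$\partial D\times\{\mathrm{pt}\}=p\mu+q\lambda,\qquad \{\mathrm{pt}\}\times S^1=r\mu+s\lambda .$$
Choose disjoint discs $D_1,\dots,D_n$ in the interior of $D$. Put $V_i=D_i\times S^1$ and
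$$N=L\setminus\operatorname{int}(V_1\cup\dots\cup V_n).$$

Shrinking $D$ onto $D_i$, while fixing the $S^1$ coordinate, extends to an ambient isotopy of $L$. This isotopy carries $X_0$ onto $X_i=L\setminus\operatorname{int}V_i$. So $X_i$ is an unknot exterior, whose standard meridian and longitude are the images $\mu_i,\lambda_i$ of $\mu,\lambda$. On $\partial V_i$ we have
$$\delta_i:=\partial D_i\times\{\mathrm{pt}\}=p\mu_i+q\lambda_i,\qquad \sigma_i:=\{\mathrm{pt}\}\times S^1=r\mu_i+s\lambda_i,$$
and consequently $\mu_i=q\sigma_i-s\delta_i$.

Apply the Lemma to $N$, the curves $\mu_1,\dots,\mu_n$, and the class $\gamma=\sum_j j\,\mu_j$.

**The surgeries agree.** Filling $N$ along all $\delta_j$ with $j\ne i$ gives $X_i$. By (b), the same fillings turn $N'$ into the exterior of a knot $K_i\subset S^3$ with meridian $\mu_i$ and longitude $\lambda_i$. This pair is still standardly oriented, because the surgery takes place away from the boundary. Filling also along $\delta_i=p\mu_i+q\lambda_i$ gives
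$$S^3_{K_i}(p/q)\cong N'(\delta_1,\dots,\delta_n).$$
The right-hand side does not depend on $i$.

**The knots differ.** Let $j\ne i$. In $H_1(X_i)$ we have $\lambda_i=0$, and $\delta_j=0$ because $V_j\subset X_i$. The circles $\sigma_j$ and $\sigma_i$ are parallel in $N$. Hence
$$\mu_j=q\sigma_j-s\delta_j=q\sigma_i=qr\,\mu_i=m\,\mu_i\quad\text{in }H_1(X_i).$$
It follows that $\gamma=a_i\mu_i$ in $H_1(X_i)$, where
$$a_i=i+m\sum_{j\neq i}j=\tfrac12mn(n+1)-(m-1)\,i .$$
The integers $a_i$ are positive, and they are pairwise distinct because $m\ge2$. By (b),
$$\Delta_{K_i}(t)\doteq f_i(t)f_i(t^{-1}),\qquad f_i(t)=1+t^{a_i}(1-t)(1-t^m)^{n-1}.$$
The polynomial $f_i$ has constant term $1$ and degree $a_i+1+m(n-1)$. The breadth of $\Delta_{K_i}$ (highest exponent minus lowest) is twice this degree, so it is different for each $i$. ∎

**Example.** For $p/q=2/5$ and $n=2$, take $(r,s)=(1,2)$, so that $m=5$. The two knots have
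$$f_1=1+t^{11}(1-t)(1-t^5),\qquad f_2=1+t^{7}(1-t)(1-t^5).$$

## 4. Slope zero

The $0$-surgery determines the Alexander polynomial, so here we finish with a different invariant. We use a device that goes back to Brakes [Br] (see also [BM]): a satellite knot can share its $0$-surgery with a connected sum. The Lemma supplies a suitable pattern. The signs of longitudes play no role in this section.

Let $N=T^2\times I$. Let $\mu,\lambda$ be a basis of curves on $T^2$, with copies $\mu_i,\lambda_i$ on the boundary tori $T_1,T_2$. Apply the Lemma with $\gamma=\lambda$.

**The pattern.** By (a), $W=N'(\mu_1)$ is a solid torus in which $\mu_2$ bounds a disc. Let $Q\subset W$ be the core of the filling torus, so that $N'$ is the exterior of $Q$ in $W$.

For $k\in\{0,1\}$, the manifold $N(\lambda_2-k\mu_2)$ is an unknot exterior with meridian $\mu_1$ and longitude $\lambda_1-k\mu_1$. For this filling, $\varphi(\mu_1)=\varphi(\mu_2)=1$ and $\varphi(\gamma)=k$. By (b), $Q$ becomes a knot $A_k$ in $W(\lambda_2-k\mu_2)\cong S^3$ with $f=1+t^k(1-t)^2$. The Alexander polynomials of $A_0$ and $A_1$ have breadths $4$ and $6$, so $A_0\ne A_1$.

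These two knots differ by a full twist along a meridian disc of $W$. A full twist on at most one strand does not change a knot type. Hence $Q$ has wrapping number at least $2$.

**The two knots.** By (b) with $i=2$, the manifold $N'(\lambda_1)$ is the exterior $X_B$ of a knot $B$, with meridian $\mu_2$ and longitude $\lambda_2$. Choose a non-trivial knot $J$ with $b(J)\ge b(B)$, such as a sum of enough trefoils. Glue its exterior $X_J$ to $N'$ along $T_2$, respecting orientations, with its meridian along $\mu_2$ and its longitude along $\lambda_2$. Call the result $Z$.

Since $Z(\mu_1)=W\cup X_J=S^3$, the manifold $Z$ is the exterior of a satellite $K$ of $J$ with pattern $Q$. The curve $\lambda_1$ is the longitude of $A_0$, so it is null-homologous in $N'(\lambda_2)$. It is therefore a multiple of $\lambda_2$ in $H_1(N')$. As $\lambda_2$ bounds in $X_J$, the curve $\lambda_1$ is also the longitude of $K$. Thus
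$$S^3_K(0)=Z(\lambda_1)=X_B\cup X_J,$$
where the two exteriors are glued meridian to meridian and longitude to longitude.

This manifold is also $S^3_{B\#J}(0)$, for suitable string orientations of $B$ and $J$. Indeed, the exterior of $B\#J$ consists of $X_B$ and $X_J$ glued along a meridional annulus. The $0$-filling then identifies the two remaining annuli, matching the longitudes.

Finally, Schubert's theorem gives
$$b(K)\ge2\,b(J)>b(B)+b(J)-1=b(B\#J).$$
So $K\ne B\#J$. Together with Theorem 2, this proves Theorem 1. ∎

**Remark.** Theorem 2, combined with Osoinach's infinite family for slope $0$, shows that for every $p/q\in\mathbb Q$ there is no finite bound on the sizes of the fibres of $K\mapsto S^3_K(p/q)$.
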